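\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sc}{\mathbb{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Leg}{\mathcal{L}}
\newcommand{\uLeg}{\widetilde{\mathcal{L}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\uG}{\widetilde{\mathcal{G}}}
\newcommand{\dSCH}{\mathrm{d}_{\mathrm{SCH}}}
\newcommand{\dSH}{\mathrm{d}_{\mathrm{SH}}}
\newcommand{\dspec}{\mathrm{d}_{\mathrm{spec}}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{questions}[thm]{Questions}

\begin{document}

\title[Local flatness without orderability]{$C^1$-Local Flatness of Contact Hofer Distances without Orderability}
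\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53D10, 57R17, 58B20}

\begin{abstract}
On every closed contact manifold, the Shelukhin-Chekanov-Hofer distance of every Legendrian isotopy class and the Shelukhin-Hofer distance of the contactomorphism group are shown to be $C^1$-locally flat, and their geodesics are characterised. This removes the orderability assumptions from results of Allais and Arlove. The spectral distance agrees $C^1$-locally with these distances whenever it is defined. We show that it need not agree with them globally and need not be intrinsic, which answers two questions of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

An orderable Legendrian isotopy class carries two natural distances: the spectral distance \cite{AA1,Nak} and the Shelukhin-Chekanov-Hofer (SCH) distance \cite{RZ,She}. Allais and Arlove \cite{AA2} proved that, in a small Weinstein chart, both are the uniform distance between functions. They deduced a description of the geodesics and, under a stronger orderability assumption, similar results for contactomorphisms.

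The SCH distance is defined without any reference to an order, and many classes are not orderable, for instance those of loose Legendrians. In this article we prove its local flatness for all classes in all closed contact manifolds, together with the corresponding statement for contactomorphisms. This is the contact counterpart of McDuff's theorem \cite{McD}, which extended the local flatness of Bialy-Polterovich \cite{BP} and Lalonde-McDuff \cite{LM} to all closed symplectic manifolds. We then show that the coincidence of the two distances is only local.

\subsection{$C^1$-flatness}

Let $(M,\ker\alpha)$ be a connected contact manifold whose Reeb flow $(R_t)$ is complete. Let $\Lambda\subset M$ be a closed Legendrian, $\Leg$ its isotopy class and $\uLeg$ the universal cover of $\Leg$. We write $\|f\|:=\max|f|$. The length of an isotopy with Hamiltonian $(H_t)$ is $\int\|H_t\|\ud t$.

A \emph{Weinstein chart} is an open embedding
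\[\Psi:V\times(-A,A)\subset J^1\Lambda\to M,\qquad \Psi^*\alpha=\ud z-p\cdot\ud q,\]
extending the inclusion of $\Lambda$, where $V\subset T^*\Lambda$ is a fibrewise convex open neighborhood of the zero-section. For $\delta\le A$ we set
\[U_\delta:=\{f\in C^\infty(\Lambda,\R)\ |\ \ud f(\Lambda)\subset V,\ \|f\|<\delta\},\qquad \Phi(f):=\Psi(j^1f).\]
As $U_\delta$ is convex, $\Phi$ lifts to $\uLeg$.

\begin{thm}\label{thm:main}
Let $K\subset M$ be a compact set containing the image of a Weinstein chart of $\Lambda$. There exists $\varepsilon>0$ such that, for all $f,g\in U_\varepsilon$, every Legendrian isotopy from $\Phi(g)$ to $\Phi(f)$ that stays in $K$ and has length at most $2\varepsilon$ satisfies
\begin{equation}\label{eq:main}
\int_0^1\min H_t\,\ud t\le\min(f-g)\le\max(f-g)\le\int_0^1\max H_t\,\ud t.
\end{equation}
In particular, if $M$ is closed, then $\Leg$ and $\uLeg$ are $C^1$-locally flat:
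\[\dSCH(\Phi(f),\Phi(g))=\|f-g\|\quad\text{for all }f,g\in U_\varepsilon.\]
\end{thm}

For an orderable class and $C^2$-small functions, \eqref{eq:main} is the bound on Hamiltonians given by \cite[Theorem 1.1]{AA2}, and the last formula is \cite[Corollary 1.3]{AA2}. The set $K$ cannot be dispensed with, since $\dSCH$ may vanish identically when $M$ is open \cite{Cant,Nak2,dPN}.

Assume now that $M$ is closed. Let $\G$ be the identity component of its contactomorphism group and $\uG$ the universal cover of $\G$. A Weinstein chart of the diagonal $\Delta\subset M\times M\times\R$ associates an element $\Phi(f)$ of $\G$ (resp.\ $\uG$) with every $C^2$-small $f:M\to\R$ (see Section~\ref{sec:cont}). We denote by $\dSH$ the Shelukhin-Hofer distance and by $c_\pm$ the order selectors.

\begin{thm}\label{thm:cont}
Let $M$ be closed. There is a $C^2$-neighborhood $U$ of the zero map such that, for all $f,g\in U$:
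\begin{enumerate}[(i)]
\item $\dSH(\Phi(f),\Phi(g))=\|f-g\|$, both in $\G$ and in $\uG$;
\item if $\G$ (resp.\ $\uG$) is orderable, then
\[c_+(\Phi(f)\Phi(g)^{-1})=\max(f-g),\qquad c_-(\Phi(f)\Phi(g)^{-1})=\min(f-g).\]
\end{enumerate}
\end{thm}

The hypothesis in (ii) is necessary for $c_\pm$ to be finite. In \cite[Section 5]{AA2} the corresponding statements require $\uLeg(\Delta)$ to be orderable, or spectral selectors to be available from another source.

\begin{cor}\label{cor:loops}
Let $M$ be closed. The lengths of positive loops of contactomorphisms are bounded away from zero. So are the lengths of positive Legendrian loops based at a given $\Lambda$.
\end{cor}

The first assertion was proved for overtwisted manifolds in \cite{CPS,HMP}, and for hypertight or Liouville fillable ones in \cite{AFM}.

\subsection{Geodesics}

A geodesic is a path that is length minimizing near each of its times. As in \cite{AA2}, a Legendrian isotopy is \emph{quasi-autonomous} if there are a sign $\epsilon$ and a continuous path $x_t\in\Lambda_t$, contained in one Reeb orbit, with $\epsilon H_t(x_t)=\|H_t\|$ for all $t$. A contact isotopy is quasi-autonomous if the isotopy of its graphs is.

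\begin{cor}\label{cor:geo}
In any closed contact manifold, a Legendrian (resp.\ contact) isotopy is a geodesic of $\dSCH$ (resp.\ $\dSH$) if and only if it is quasi-autonomous near each of its times.
\end{cor}

Allais and Arlove asked whether the spectral distance $\dspec$ always equals the Hofer type distance, and whether it is intrinsic \cite[Questions 5.7 (2) and (3)]{AA2}. Both answers are negative.

\begin{thm}\label{thm:gap}
Let $M=\T^3$ and $\alpha=\cos\theta\,\ud x+\sin\theta\,\ud y$. There is an isotopy class $\Leg$ of Legendrian knots with the following property. Each of $\Leg,\uLeg,\G,\uG$ is orderable and contains, for every $\eta\in(0,1)$, points $x_0,x_1$ with $d:=\dspec(x_0,x_1)>0$ whose open spectral balls of radius $(1-\eta)d$ are disjoint.

Hence every $\dspec$-continuous path from $x_0$ to $x_1$ has spectral length at least $2(1-\eta)d$, and the distance $\dSCH(x_0,x_1)$ (resp.\ $\dSH(x_0,x_1)$) is at least $2(1-\eta)d$. In $\G$ one can take $x_0=\id$ and $x_1$ arbitrarily $C^0$-close to $\id$.
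\end{thm}

\subsection{Discussion}

The closest earlier work without orderability is that of Dimitroglou Rizell and Sullivan \cite{DRS}. Using Rabinowitz-Floer barcodes, they proved that Reeb chords persist under short isotopies and that $\dSCH$ is non-degenerate when $M$ is closed. Our route is different: we reduce the general case to the orderable one, where \cite{AA1,AA2} apply. We show that the product of \emph{any} Legendrian with a small disc is an open piece of a Legendrian $L$ such that $\uLeg(L)$ is orderable. The trace of a short isotopy of $\Lambda$ is then inserted in this piece.

Excluding small positive loops by means of a thin neighborhood of $M$ in a rigid manifold is an idea of Casals, Presas and Sandon \cite{CPS}, developed in \cite{HMP}. Thickening Legendrians by normal discs appears in \cite{Shende}, and the link between short loops and flatness goes back to \cite{LM}.

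Theorem~\ref{thm:cont}(i) cannot be obtained from the SCH distance of graphs, which vanishes when $M$ is overtwisted \cite{dPN}. We test contactomorphisms on small Legendrian unknots of $M$ instead. Our constants are not explicit.

\subsection*{Organization of the article}
Section~\ref{sec:prelim} collects known results. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:cont} treats contactomorphisms and loops, Section~\ref{sec:geo} geodesics, and Section~\ref{sec:gap} proves Theorem~\ref{thm:gap}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}

The Hamiltonian $H_t:\Lambda_t\to\R$ of a Legendrian isotopy parametrized by $(j_t)$ is given by $H_t\circ j_t=\alpha(\partial_tj_t)$, and likewise for contact isotopies. The Hamiltonian of $(\Phi(f_t))$ at $\Psi(j^1f_t(y))$ is $\partial_tf_t(y)$. Since the Reeb field is $\partial_z$ in the chart, for $f,g\in U_{A/2}$ and $|c|\le A/2$ one has
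\begin{equation}\label{eq:chord}
R_c\Psi(j^1g(y))\in\Phi(f)\iff \ud(f-g)(y)=0\ \text{ and }\ (f-g)(y)=c.
\end{equation}

In $\Leg,\uLeg,\G$ or $\uG$, the relation $x\preceq y$ means that an isotopy with non-negative Hamiltonian goes from $x$ to $y$. The space is orderable if $\preceq$ is antisymmetric. For connected $\Lambda$, the space $\Leg$ (resp.\ $\uLeg$) is orderable if and only if $\Leg$ has no positive (resp.\ contractible positive) loop \cite[Section 4]{CN}. The same holds for $\G$ and $\uG$ when $M$ is closed \cite{EP}. On these groups $\preceq$ is bi-invariant, and $H\le H'$ implies the same inequality between time-one maps.

\subsection{Hofer type distances}

The pseudo-distances $\dSCH$ on $\Leg,\uLeg$ and $\dSH$ on $\G,\uG$ are the infima of the lengths of isotopies with given ends \cite{RZ,She}. The latter is right-invariant.

\subsection{Order spectral selectors}

On an orderable $\Leg$ or $\uLeg$ one sets
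\[\ell_+(\Lambda_1,\Lambda_0):=\inf\{t\ |\ \Lambda_1\preceq R_t\Lambda_0\}.\]
The spectral distance is the larger of $\ell_+(\Lambda_1,\Lambda_0)$ and $\ell_+(\Lambda_0,\Lambda_1)$. The next statement holds for every contact form with complete Reeb flow, on a manifold that need not be closed.

\begin{thm}[Allais-Arlove]\label{thm:AA}
If $\uLeg$ is orderable, then $\ell_+$ is real-valued and has the following properties.
\begin{enumerate}[1.]
\item It is non-decreasing in its first variable and satisfies the triangle inequality.
\item There is a Reeb chord of length $\ell_+(\Lambda_1,\Lambda_0)$ from $\Lambda_0$ to $\Lambda_1$.
\item Any isotopy satisfies $\int_0^1\min H_t\ud t\le\ell_+(\Lambda_1,\Lambda_0)\le\int_0^1\max H_t\ud t$.
\item In a Weinstein chart of any $\Lambda_0\in\uLeg$, one has $\ell_+(\Phi(f),\Lambda_0)=\max f$ for all $C^2$-small $f$.
\end{enumerate}
\end{thm}

Items 1--3 are from \cite{AA1} and item 4 is \cite[Theorem 1.1]{AA2}. They imply that $\ell_+$ is continuous along isotopies and that
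\begin{equation}\label{eq:derivative}
\ell_+(\Lambda_s,\Lambda_0)=s\max H_0+o(s)\quad\text{as }s\to0^+.
\end{equation}

If $M$ is closed and $\G$ (resp.\ $\uG$) is orderable, one sets $c_+(\varphi):=\inf\{t\ |\ \varphi\preceq R_t\}$ and $c_-(\varphi):=-c_+(\varphi^{-1})$. By \cite{AA1} these maps are real-valued and monotone, $c_+$ is subadditive, $c_\pm(R_t\varphi)=t+c_\pm(\varphi)$, and $\int\min H_t\le c_-(\varphi)\le c_+(\varphi)\le\int\max H_t$ whenever $H$ generates $\varphi$. Moreover $c_-(\varphi)=c_+(\varphi)=0$ forces $\varphi$ to act as the identity of $M$. The spectral distance is $\max\{c_+(\varphi\psi^{-1}),-c_-(\varphi\psi^{-1})\}$. In all four spaces $\dspec$ is bounded above by the Hofer type distance.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{An orderable thickening}

We start with two standard lemmata. The first one follows arguments of \cite{EHS,EP}.

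\begin{lem}\label{lem:orderable}
Let $(P,\lambda)$ be the completion of a Liouville domain and $L\subset P$ a closed connected Lagrangian with $\lambda|_L=0$. Then $\uLeg(L\times0)$ is orderable in $(P\times\R,\ker(\ud z+\lambda))$.
\end{lem}

\begin{proof}
Let $X:=P\times T^*S^1$, $\lambda_X:=\lambda-u\,\ud t$ and $L':=L\times S^1$. A loop $(L_t)$ with Hamiltonian $(H_t)$ defines the Legendrian $\{(y,t,H_t(y))\ |\ y\in L_t\}$ of $(P\times\R)\times T^*S^1=X\times\R$. For a positive loop, it lies in $\{u>0\}$. A contractible positive loop would thus give a compactly supported contact isotopy of $X\times\R$ that moves $L'\times0$ off $L'\times\R$. For large $C$ the same is then true in $X\times\R/C\Z$.

The Liouville flow of $X$ identifies the symplectization of $X\times\R/C\Z$ with the subset $\{\rho>0\}$ of $(X\times T^*(\R/C\Z),\lambda_X+\rho\,\ud z)$. This flow preserves $L'$, so the preimage of $L'\times0$ is $L'\times\{z=0,\rho>0\}$. Lifting the inverse isotopy and cutting it off, we get a compactly supported Hamiltonian isotopy that moves $L'\times\{\rho=1\}$ off $L'\times\{z=0\}$. For the Liouville form $\lambda_X+(\rho-1)\ud z$, these Lagrangians are exact, the first is closed and the second is conical. Their Floer homology is $H_*(L';\Z/2)\neq0$ by \cite{Floer} and the K\"unneth formula, a contradiction.
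\end{proof}

\begin{lem}\label{lem:close}
Let $(P_0,\lambda)$ be a Liouville domain of dimension $2m\ge4$, and $L_0$ a compact Lagrangian with $\lambda|_{L_0}=0$ and $\partial L_0=L_0\cap\partial P_0$, having no closed component. Then $P_0$ is a subdomain of a Liouville domain containing a closed connected Lagrangian $L$ with $\lambda|_L=0$ and $L\cap P_0=L_0$.
\end{lem}

\begin{proof}
The connected sum of the components of a copy of $L_0$ is obtained from a collar of $\partial L_0$ by attaching handles of index $j\ge1$. We realize these one at a time. Weinstein's handle of index $j$ \cite{Wei} is a region of $\R^{2m}$ with Liouville field
\[\sum_{i\le j}(2y_i\partial_{y_i}-x_i\partial_{x_i})+\frac12\sum_{i>j}(x_i\partial_{x_i}+y_i\partial_{y_i}).\]
The Lagrangian $\{y=0\}$ is tangent to this field and meets the region in a smooth $j$-handle. By the Legendrian neighborhood theorem, the attaching map $S^{j-1}\times D^{m-j}\to\partial L_0$ extends to an attaching map for a thin Weinstein handle. After the attachment, $L_0\cup\{y=0\}$ is a Lagrangian tangent to the Liouville field, so $\lambda$ vanishes on it and its boundary is Legendrian. After the last handle it is closed and connected.
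\end{proof}

Let $B_r\subset\R^k$ be the open ball of radius $r$.

\begin{prop}\label{prop:embed}
Let $\Omega\subset M$ be a relatively compact open set containing $\Lambda$. There exist $k$, $r>0$, a manifold $Y$ with a contact form $\beta$ whose Reeb flow is complete, a closed connected Legendrian $L\subset Y$ with $\uLeg(L)$ orderable, and an open embedding
\[\iota:N:=\Omega\times B_r\times B_r\to Y,\qquad \iota^*\beta=\alpha-p\cdot\ud q,\qquad \iota^{-1}(L)=\Lambda\times B_r\times0,\]
where points of $N$ are written $(x,q,p)$.
\end{prop}

\begin{proof}
Let $D\subset M$ be a compact connected domain containing $\overline\Omega$ in its interior, and let $Q$ be its double. If $M$ is closed, take $Q=D=M$. The map $i(x):=(\alpha_x,0)$ embeds $D$ in $T^*Q\times\R$ and pulls $\ud z+\lambda_{\mathrm{can}}$ back to $\alpha$. Its image meets the conormal Legendrian $N^*\Lambda\times0$ exactly along $i(\Lambda)$. Let $\nu\to D$ be the symplectic normal bundle of $i$, endowed with a compatible complex structure. Along $\Lambda$, the tangent space of $N^*\Lambda\times0$ is Lagrangian and contains $T\Lambda$. It is therefore $T\Lambda\oplus\nu_\R$ for a Lagrangian subbundle $\nu_\R\subset\nu|_\Lambda$.

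\emph{Step 1: trivializing the normal bundle.} By a partition of unity, there are $k\ge2$ sections that span $\nu$ over $\C$ and lie in $\nu_\R$ along $\Lambda$. Let $E$ be the kernel of the resulting surjection $\C^k\to\nu$. Along $\Lambda$ this surjection is the complexification of a map $\R^k\to\nu_\R$, with kernel $E_\R$. The unitary part of $E^\perp\to\nu$ gives a unitary isomorphism
\begin{equation}\label{eq:trivial}
\nu\oplus E\simeq D\times\C^k\quad\text{sending}\quad\nu_\R\oplus E_\R\ \text{ to }\ \Lambda\times\R^k.
\end{equation}
Extend $E$ to a Hermitian bundle on $Q$ using the folding map $Q\to D$. Choose a unitary connection $\nabla$ that preserves $E_\R$ along $\Lambda$. On the total space of $T^*Q\oplus E$ put
\[\lambda:=\lambda_{\mathrm{can}}+\tfrac12\omega_E(v,\nabla v),\qquad v\in E.\]
Take local cotangent coordinates $(x,\xi)$ and a unitary trivialization, in which $\nabla=\ud+\sum A_j\ud x_j$. Then $\lambda=\sum\xi'_j\ud x_j+\frac12\omega_E(v,\ud v)$ with $\xi'_j=\xi_j+\frac12\omega_E(v,A_jv)$. Hence $\lambda$ is a Liouville form with Liouville field $\xi\partial_\xi+\frac12v\partial_v$. A large disc bundle $P_0$ is thus a Liouville domain containing the graph of $\alpha|_D$ in its interior. The form $\lambda$ vanishes on the Lagrangian $N^*\Lambda\oplus E_\R$.

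Apply Lemma~\ref{lem:close} to the part of this Lagrangian lying in $P_0$. Let $P$ be the completion of the resulting domain, $Y:=P\times\R$ and $\beta_0:=\ud z+\lambda$. We identify $L$ with $L\times0$, so that $\uLeg(L)$ is orderable by Lemma~\ref{lem:orderable}. The map $i:D\to Y$ satisfies $i^*\beta_0=\alpha$ and $i^{-1}(L)=\Lambda$. Its symplectic normal bundle is $\nu\oplus E$, and $TL=T\Lambda\oplus\nu_\R\oplus E_\R$ along $\Lambda$.

\emph{Step 2: the neighborhood.} Choose a metric on $Y$ for which $L$ is totally geodesic. Using \eqref{eq:trivial}, set $\iota_0(x,q,p):=\exp_{i(x)}(q+\sqrt{-1}\,p)$ for small $(q,p)$. The forms $\alpha_0:=\alpha-p\cdot\ud q$ and $\alpha_1:=\iota_0^*\beta_0$ agree at the points of $D\times0$, where their differentials agree on the common kernel. Both vanish on $\Lambda\times\R^k\times0$. So the forms $\alpha_t:=(1-t)\alpha_0+t\alpha_1$ are contact near $D\times0$ and share this Legendrian.

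Gray's vector field $X_t\in\ker\alpha_t$ is defined by $\ud\alpha_t(X_t,\cdot)=\alpha_0-\alpha_1$ on $\ker\alpha_t$. It vanishes on $D\times0$ and is tangent to the common Legendrian. Its flow corrects $\iota_0$, near $\overline\Omega\times0$, into a contact embedding $\iota$ sending $\Lambda\times B_r\times0$ onto a neighborhood of $i(\Lambda)$ in $L$. The rest of $L$ is compact and disjoint from $i(D)$, so it avoids $\iota(N)$ once $r$ is decreased. Finally, multiply $\beta_0$ by a positive function, equal to $1$ outside a compact set, to get $\iota^*\beta=\alpha_0$ on $N$. The Reeb field of $\beta$ is $\partial_z$ outside a compact set, hence complete.
\end{proof}

\subsection{Traces of slow isotopies}

Let $K_j:=\bigcup_{|t|\le j}R_t(K)$. Apply Proposition~\ref{prop:embed} with $\Omega\supset K_2$ and regard $N$ as a subset of $Y$. Until the end of the section, $\ell_+$ is the selector of $\uLeg(L)$ for the form $\beta$. Fix $\tau\in(0,1]$ such that $L$ has no Reeb chord of length in $(0,\tau]$. Fix also a compactly supported function $\chi:B_r\to[0,1]$ whose critical values are exactly $0$ and $1$, and put $v_0:=r/\max|\ud\chi|$.

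Call a Legendrian isotopy $\gamma=(\Lambda_t)_{t\in[0,1]}$ \emph{slow} if it starts at $\Lambda$, stays in $K_1$ and satisfies $\|H_t\|<v_0$ for all $t$. Its \emph{trace} is
\[\Sigma(\gamma):=(L\setminus N)\cup\left\{\big(x,q,H_{\chi(q)}(x)\,\ud\chi(q)\big)\ \big|\ q\in B_r,\ x\in\Lambda_{\chi(q)}\right\}.\]
The second set lies in $N$ and coincides with $L$ where $q\notin\operatorname{supp}\chi$. It is embedded, and both $\alpha$ and $p\cdot\ud q$ restrict on it to $H_\chi\ud\chi$. So $\Sigma(\gamma)$ is a closed Legendrian. The path $s\mapsto\Sigma((\Lambda_{st})_t)$ makes it an element of $\uLeg(L)$.

\begin{lem}\label{lem:trace}\
\begin{enumerate}[(a)]
\item Let $\gamma_s=(\Lambda_{s,t})_t$ be a smooth family of slow isotopies. The Hamiltonian of $s\mapsto\Sigma(\gamma_s)$ vanishes outside $N$. At $(x,q,p)$ it equals the Hamiltonian of $s\mapsto\Lambda_{s,\chi(q)}$ at $x$.
\item Let $\gamma=(\Lambda_t)$ and $\gamma'=(\Lambda'_t)$ be slow, with Hamiltonians $H$ and $H'$. Suppose that $c:=\ell_+(\Sigma(\gamma'),\Sigma(\gamma))\in(0,\tau]$. Then there are $t\in[0,1]$ and $x\in\Lambda_t$ such that $R_cx\in\Lambda'_t$, and either $t\in\{0,1\}$ or $H'_t(R_cx)=H_t(x)$.
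\end{enumerate}
\end{lem}

\begin{proof}
For (a), evaluate $\alpha-p\cdot\ud q$ on the $s$-derivative taken at fixed $q$.

For (b), Theorem~\ref{thm:AA} gives a chord of length $c$ from $\Sigma(\gamma)$ to $\Sigma(\gamma')$. Its ends cannot both lie on $L$, so one of them lies in $K_1\times B_r\times B_r$. As $K_2\subset\Omega$, the whole chord lies in $N$ and has the form $s\mapsto(R_sx,q,p)$. Put $t:=\chi(q)$. Then $H_t(x)\ud\chi(q)=p=H'_t(R_cx)\ud\chi(q)$, and $\ud\chi(q)\ne0$ unless $t\in\{0,1\}$.
\end{proof}

Fix $\varepsilon_0>0$ with $6\varepsilon_0<\min\{v_0,\tau,A\}$. Fix a smooth $a:[0,1]\to[0,1]$ with $a(0)=0$, $0<a'\le3$ on $[0,\frac12)$ and $a=1$ on $[\frac12,1]$. For $f\in U_{\varepsilon_0}$ the isotopy $(\Phi(a(t)f))_t$ is slow. We denote its trace by $\Sigma_f$.

\begin{lem}\label{lem:graphs}
If $f,g\in U_{\varepsilon_0}$ and $m:=\max(f-g)>0$, then $\ell_+(\Sigma_f,\Sigma_g)=m$.
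\end{lem}

\begin{proof}
Let $u:=f-g$ and $c(s):=\ell_+(\Sigma_{g+su},\Sigma_g)$ for $s\in(0,1]$. By Lemma~\ref{lem:trace}(a), the Hamiltonian of $s\mapsto\Sigma_{g+su}$ has maximum $m$. Thus $c(s)\le m<2\varepsilon_0$, and $c(s)/s\to m$ as $s\to0$ by \eqref{eq:derivative}.

If $c(s)>0$, then Lemma~\ref{lem:trace}(b) and \eqref{eq:chord} give $t>0$ and a critical point $y$ of $u$ such that $c(s)=sa(t)u(y)$, and either $t=1$ or $a'(t)u(y)=0$. In both cases $a(t)=1$. So all positive values of the continuous function $c(s)/s$ are critical values of $u$. By Sard's theorem this function is constant, equal to $m$.
\end{proof}

\begin{prop}\label{prop:key}
Let $f,g\in U_{\varepsilon_0}$. If a positive isotopy in $K_1$ of length less than $\varepsilon_0$ goes from $\Phi(f)$ to $\Phi(g)$, then $f\le g$.
\end{prop}

\begin{proof}
Suppose that $m:=\max(f-g)>0$. Reparametrize the isotopy $(\Lambda_t)_{t\in[0,1]}$ so that $0<H_t<\varepsilon_0$. For $t$ in some interval $[0,t_0]$ we have $\Lambda_t=\Phi(f+w_t)$ with $w_0=0$ and $0<\dot w_t<\varepsilon_0$. Take $t_0$ so small that $w_t<m$ and $sf+w_t\in U_{\varepsilon_0}$ for all $t\le t_0$ and $s\in[0,1]$. Choose a diffeomorphism $b$ of $[0,1]$ with $0<b'\le3$ and $b(\frac12)<t_0$. For $s\in[0,1]$ define $\gamma_s=(\Lambda_{s,t})_t$ by
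\[\Lambda_{s,t}:=\begin{cases}\Phi\big(a(t)f+w_{sb(t)}\big)&\text{if }b(t)<t_0,\\ \Lambda_{sb(t)}&\text{if }t\ge\frac12.\end{cases}\]
The two formulas agree on the overlap, so the family is smooth. Its Hamiltonian in $t$ is bounded by $6\varepsilon_0$, so each $\gamma_s$ is slow. Its Hamiltonian in $s$ takes values in $[0,\varepsilon_0)$, and $\Sigma(\gamma_0)=\Sigma_f$. By Lemmata~\ref{lem:trace}(a) and \ref{lem:graphs} and Theorem~\ref{thm:AA},
\[m\le c:=\ell_+(\Sigma(\gamma_1),\Sigma_g)\le m+\varepsilon_0<3\varepsilon_0.\]
Lemma~\ref{lem:trace}(b) provides a time $t$ and a chord of length $c$ from $\Phi(a(t)g)$ to $\Lambda_{1,t}$. We exclude every value of $t$.

If $t\in\{0,1\}$, the two Legendrians are both $\Phi(0)$ or both $\Phi(g)$, which contradicts \eqref{eq:chord}. Otherwise the two Hamiltonians agree at the ends of the chord. If $\frac12\le t<1$, this is impossible because one is zero and the other is positive. If $0<t<\frac12$, we obtain from \eqref{eq:chord} a point $y\in\Lambda$ with
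\[c=a(t)(f-g)(y)+w_{b(t)}(y),\qquad a'(t)(f-g)(y)+b'(t)\dot w_{b(t)}(y)=0.\]
The second equation gives $(f-g)(y)<0$. The first then gives $c\le w_{b(t)}(y)<m$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\varepsilon:=\varepsilon_0/5$ and let $(\Lambda_t)$ be as in the statement. Given $\eta\in(0,\varepsilon)$, choose a smooth function $\mu$ with $\mu(0)=0$ and $\min H_t-\eta<\mu'(t)<\min H_t$. Then $|\mu|<3\varepsilon$. The isotopy $(R_{-\mu(t)}\Lambda_t)$ is positive, stays in $K_1$ and has length at most $4\varepsilon+\eta<\varepsilon_0$. It goes from $\Phi(g)$ to $\Phi(f-\mu(1))$, so $\mu(1)\le\min(f-g)$ by Proposition~\ref{prop:key}. Letting $\eta\to0$ gives the first inequality of \eqref{eq:main}. Reversing time gives the last one.

If $M$ is closed, take $K=M$. As $\|f-g\|<2\varepsilon$, \eqref{eq:main} shows that no isotopy from $\Phi(g)$ to $\Phi(f)$ is shorter than $\|f-g\|$. The isotopy $(\Phi(g+t(f-g)))$ has exactly this length.
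\end{proof}

\section{The case of contactomorphisms}\label{sec:cont}

In this section $M$ is closed. Endow $M\times M\times\R$ with the contact form $\pi_2^*\alpha-e^\theta\pi_1^*\alpha$, whose Reeb flow is $R_t$ on the second factor. A contactomorphism $\varphi$ with $\varphi^*\alpha=e^{h}\alpha$ has the Legendrian graph $\{(x,\varphi(x),h(x))\}$. Given a Weinstein chart $\Psi$ of the graph $\Delta\simeq M$ of the identity and a $C^2$-small $f$, the Legendrian $\Psi(j^1f)$ is the graph of a contactomorphism $\Phi(f)$. The path $(\Phi(tf))$ lifts it to $\uG$. We have $\Phi(f+c)=R_c\Phi(f)$ for small constants $c$. The Hamiltonian of $(\Phi(f_t))$ is
\begin{equation}\label{eq:ham}
H_t=\partial_tf_t\circ\kappa_{f_t}^{-1},\qquad\text{where }\kappa_f:=\pi_2\circ\Psi\circ j^1f
\end{equation}
is a diffeomorphism of $M$ that is $C^1$-close to the identity.

\subsection{The Shelukhin-Hofer distance}

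\begin{lem}\label{lem:test}
There are $\varepsilon_1>0$ and a $C^1$-neighborhood $\mathcal V$ of $\id\in\G$ with the following property. If $\psi\in\mathcal V$ and $\psi(x)=R_c(x)$ for some $x\in M$ and $|c|\le\varepsilon_1$, then every contact isotopy from $\id$ to $\psi$ of length at most $\varepsilon_1$ satisfies $\int\min H_t\ud t\le c\le\int\max H_t\ud t$.
\end{lem}

\begin{proof}
Any point of $M$ lies on a closed Legendrian $\Lambda$, for instance an unknot in a Darboux chart. Let $\Phi_\Lambda:U_\varepsilon\to\Leg$ be given by Theorem~\ref{thm:main}, with $\varepsilon\le A/2$. Choose a compact finite-dimensional family $\mathcal C\subset U_\varepsilon$ such that the Legendrians $\Phi_\Lambda(g)$, $g\in\mathcal C$, cover a neighborhood $W$ of $\Lambda$. If $\psi$ is $C^1$-close enough to $\id$, then for every $g\in\mathcal C$ we have $\psi(\Phi_\Lambda(g))=\Phi_\Lambda(f)$ for some $f\in U_\varepsilon$.

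If $x\in\Phi_\Lambda(g)$ and $|c|\le\varepsilon$, then $c$ is a value of $f-g$ by \eqref{eq:chord}. Applying \eqref{eq:main} to the images of $\Phi_\Lambda(g)$ under the isotopy proves the claim for $x\in W$. Finitely many such sets $W$ cover $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}(i)]
By \eqref{eq:ham}, the straight path has length $\|f-g\|$. Conversely, let $c$ be the maximum or the minimum of $f-g$. There is a Reeb chord of length $c$ from the graph of $\Phi(g)$ to that of $\Phi(f)$. So $\psi:=\Phi(f)\Phi(g)^{-1}$ satisfies $\psi(x)=R_c(x)$ at some point. For $U$ small we have $\psi\in\mathcal V$ and $|c|\le\varepsilon_1$. By Lemma~\ref{lem:test}, every isotopy from $\id$ to $\psi$ has length at least $|c|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:loops}]
Take $\psi=\id$ and $c=0$ in Lemma~\ref{lem:test}, and $f=g=0$ in Theorem~\ref{thm:main}.
\end{proof}

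\subsection{The order selectors}

Spectrality of $c_\pm$ is only conjectured in \cite{AA1}. We replace it by a rescaling argument. Fix a Riemannian distance on $M$.

\begin{lem}\label{lem:quadratic}
Suppose that $\G$ (resp.\ $\uG$) is orderable. There is $\varepsilon_2>0$ such that, if $H_t\le\varepsilon_2\dist(\cdot,x_0)^2$ for some $x_0\in M$ and all $t\in[0,1]$, then the time-one map of $H$ satisfies $c_-\le0$.
\end{lem}

\begin{proof}
The condition $c_->0$ is invariant under conjugation, since a conjugate of the Reeb flow is a positive isotopy. Any point can be sent to a given one by an element of $\G$, with uniform $C^1$-bounds on this element and its inverse. We may therefore fix $x_0$.

Take Darboux coordinates $(w,z)\in\C^n\times\R$ centered at $x_0$, defined for $s:=|w|^2<3r$ and $|z|<3r$, in which $\alpha=\ud z+\sum(x_j\ud y_j-y_j\ud x_j)$. Let $\rho:\R\to[0,1]$ be even, non-increasing on $[0,\infty)$, equal to $1$ on $[-r,r]$ and supported in $[-2r,2r]$. Let $(\psi_t)$ be the flow of $F:=z\rho(z)\rho(s)$ and write $\psi_t^*\alpha=\mu_t\alpha$. We claim that, for some constant $C$,
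\begin{equation}\label{eq:conformal}
\mu_t\dist(\cdot,x_0)^2\le C\quad\text{for all }t\ge0.
\end{equation}
It suffices to bound $\mu_t(s_0+z_0^2)$ for a trajectory $(s_t,z_t)$ in the support of $F$. Along it,
\[\dot s=s\,\partial_zF,\qquad \dot z=F-s\,\partial_sF,\qquad \dot\mu=\mu\,\partial_zF.\]
Thus $\mu_ts_0=s_t\le2r$, which settles the case $s_0\ge|z_0|/2$. Suppose that $s_0<|z_0|/2$, so that $s_0<r$. As long as $s_t\le r$, we have $\dot\mu/\mu=\rho(z)+z\rho'(z)\le\dot z/z$. This gives $\mu_t\le2r/|z_0|$ and $s_t\le2rs_0/|z_0|<r$. These bounds therefore hold for all $t\ge0$, and \eqref{eq:conformal} follows.

On $B:=\{s<r,\ |z|<r\}$ and for $t\ge0$, the map $\psi_{-t}$ is the contraction $(w,z)\mapsto(e^{-t/2}w,e^{-t}z)$. Fix an element $\vartheta$ that acts non-trivially on $M$ and is generated by a non-negative Hamiltonian with compact support in $B$. Then $c_+(\vartheta)>0$. The element $\vartheta_t:=\psi_{-t}\vartheta\psi_t$ is generated by a Hamiltonian of size $O(e^{-t})$ supported in $\psi_{-t}(B)$.

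Fix a smooth $h$ with $\dist(\cdot,x_0)^2\le h\le C'\dist(\cdot,x_0)^2$, and suppose that the conclusion fails for $H$. By monotonicity, the time-one map $\varphi_0$ of $\varepsilon_2h$ satisfies $c_-(\varphi_0)>0$. Cut $h$ off to get a function $0\le h'\le h$ vanishing near $x_0$, and let $\varphi$ be the time-one map of $\varepsilon_2h'$. The Hamiltonian of $\varphi_0^{-1}\varphi$ is $O(\|h-h'\|)$, so we can arrange that $c_-(\varphi)\ge c_-(\varphi_0)+c_-(\varphi_0^{-1}\varphi)>0$.

Choose $t_0$ such that $h'$ vanishes on $\psi_{-t_0}(B)$. For large $t>t_0$ we have $c_+(\vartheta_t)<c_-(\varphi)$, hence $\vartheta_t\preceq\varphi$. Cutting off the contraction gives an isotopy supported in $\psi_{-t_0}(B)$ that conjugates $\vartheta_{t_0}$ to $\vartheta_t$. It commutes with the flow of $h'$, so $\vartheta_{t_0}\preceq\varphi$. In other words $\vartheta\preceq\psi_{t_0}\varphi\psi_{-t_0}$. The right-hand side is generated by $(\varepsilon_2\mu_{t_0}h')\circ\psi_{-t_0}$, so $c_+(\vartheta)\le CC'\varepsilon_2$ by \eqref{eq:conformal}. This is false for small $\varepsilon_2$.
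\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}(ii)]
Let $m:=\min(f-g)$ be attained at $y_0$, and let $u:=f-g-m$. By \eqref{eq:ham}, the element $R_{-m}\Phi(f)\Phi(g)^{-1}$ is generated by $H_t=u\circ\kappa_{g+tu}^{-1}\ge0$. Since $j^1u(y_0)=0$, the point $x_0:=\kappa_{g+tu}(y_0)$ does not depend on $t$. By Taylor's formula, $H_t\le C''\|u\|_{C^2}\dist(\cdot,x_0)^2$ with $C''$ uniform on $U$. For $U$ small, Lemma~\ref{lem:quadratic} gives $c_-(R_{-m}\Phi(f)\Phi(g)^{-1})=0$, which is the formula for $c_-$. Exchanging $f$ and $g$ gives the one for $c_+$.
\end{proof}

\section{Characterization of the geodesics}\label{sec:geo}

Once flatness is known, the argument of \cite[Section 4]{AA2} applies.

\begin{proof}[Proof of Corollary \ref{cor:geo}]
Near a time $t_0$, write $\Lambda_t=\Phi(f_t)$ in a Weinstein chart of $\Lambda_{t_0}$. By Theorem~\ref{thm:main}, the isotopy is minimizing on a small interval $J$ around $t_0$ if and only if $\int_J\|\partial_tf_t\|\ud t=\|\int_J\partial_tf_t\,\ud t\|$. This holds exactly when there are a point $y$ and a sign $\epsilon$ with $\epsilon\,\partial_tf_t(y)=\|\partial_tf_t\|$ on $J$.

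In that case $y$ is a critical point of every $\partial_tf_t$, so $\ud f_t(y)$ is constant and $x_t:=\Psi(j^1f_t(y))$ stays on one Reeb orbit. Conversely, a Reeb orbit meets the chart in countably many vertical segments, so a continuous path $(x_t)$ on it lies over a single point $y$. For a contact isotopy, apply the same argument to $\varphi_t\varphi_{t_0}^{-1}=\Phi(f_t)$ using Theorem~\ref{thm:cont}(i). This is legitimate because right translations act on graphs by strict contactomorphisms.
\end{proof}

\section{Proof of Theorem \ref{thm:gap}}\label{sec:gap}

We use two fronts in which a crossing of two strands sits at different places. A spectral midpoint would need three crossings in place of this one, which a Sturm type lemma forbids.

\subsection{The isotopy class}

Let $\T^3=\R^2/\Z^2\times\R/2\pi\Z$ and $\Sc:=\R/4\pi\Z$. The map
\[\varpi:J^1\Sc\to\T^3,\qquad(\theta,p,z)\mapsto(z\cos\theta-p\sin\theta,\ z\sin\theta+p\cos\theta,\ \theta)\]
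is a normal covering with $\varpi^*\alpha=\ud z-p\,\ud\theta$. Its group $\Z^2\times\Z/2$ acts on $1$-jets of functions: for $\gamma=(m,n,e)$,
\[\gamma f(\theta)=f(\theta+2\pi e)+m\cos\theta+n\sin\theta.\]
Put $\hat f(\theta):=f(\theta)-f(\theta+2\pi)$, so that $\widehat{\gamma f}=(-1)^e\hat f$. Let $\mathcal F$ be the set of smooth $f:\Sc\to\R$ such that $|f|,|f'|<\frac14$ and $\hat f$ has exactly two zeros, both simple. For $f\in\mathcal F$, the curve $j^1f$ is disjoint from its translates, so $\Lambda(f):=\varpi(j^1f)$ is a Legendrian knot. Rotations of $\Sc$ and linear interpolation show that $\mathcal F$ is connected. Let $\Leg$ be the class of these knots.

We recall the classical facts on generating functions that we need \cite{Che,Vit,Bhu}. They are functions $S:\Sc\times\R^l\to\R$ that differ from a non-degenerate quadratic form on $\R^l$ by a function with bounded differential. If $S$ generates $X_0$ and $(X_t)$ is a Legendrian isotopy of $J^1\Sc$, then a stabilization of $S$ extends to a family $(S_t)$ generating $(X_t)$. Let $c_S(\theta)$ be the minimax critical value of $S(\theta,\cdot)$ over $\Z/2$. The minimax is unchanged by stabilization, is additive under direct sums and changes sign with the function. If $(X_t)$ is non-negative, then $c_{S_t}(\theta)$ is non-decreasing in $t$. Since $c_S=f$ whenever $S$ generates $j^1f$, every generating function $S$ of $X$ satisfies
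\begin{equation}\label{eq:selector}
j^1f\preceq X\ \Rightarrow\ f\le c_S,\qquad X\preceq j^1f\ \Rightarrow\ c_S\le f.
\end{equation}

A positive loop based at $\Lambda(f)$ would lift to a positive isotopy from $j^1f$ to some $j^1(\gamma f)$. By \eqref{eq:selector} we would get $f+\delta\le\gamma f$ for some $\delta>0$, whereas $\gamma f-f$ has mean zero. Hence $\Leg$ has no positive loop, and neither has $\G$. All four spaces are therefore orderable.

\begin{lem}\label{lem:sturm}
Every $\Lambda\in\Leg$ has a lift $X\subset J^1\Sc$ with a generating function $S$ such that $\widehat{c_S}$ does not have the strict signs $-,+,-,+$ at any four cyclically ordered points of $\Sc$.
\end{lem}

\begin{proof}
Lift an isotopy from some $\Lambda(f)$ to $\Lambda$ to an isotopy $(X_t)$ starting at $j^1f$. Let $(S_t)$ generate it, with $S_0$ a stabilization of $f$, and put $X:=X_1$ and $S:=S_1$. Define
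\[D_t(\theta,v,v'):=S_t(\theta,v)-S_t(\theta+2\pi,v').\]
As $\varpi$ is injective on $X_t$, zero is a regular value of every $D_t$. So for large $b$ the pairs $(\{D_t<0\},\{D_t<-b\})$ are all isotopic. Let $i$ be the index of $D_t$ at infinity. For an open set $I\subset\Sc$, let $\mathcal H(I)$ be the $i$-th homology over $\Z/2$ of the part of $(\{D_1<0\},\{D_1<-b\})$ lying over $I$. Inclusion induces
\[e_I:\mathcal H(I)\to H_i(\Sc\times\R^{2l},\{D_1<-b\})\simeq H_0(\Sc)=\Z/2.\]
Going back to $t=0$ identifies $e_\Sc$ with $H_0(\{\hat f<0\})\to H_0(\Sc)$, which is an isomorphism. The minimax of $D_1(\theta,\cdot)$ is $\widehat{c_S}(\theta)$. Hence $e_I\ne0$ if $\widehat{c_S}$ is negative somewhere on $I$. As $\partial_\theta D_1$ is bounded, $e_I=0$ if $I$ is a short enough arc around a point where $\widehat{c_S}>0$.

Suppose that $\theta_1,\dots,\theta_4$ carry the signs $-,+,-,+$. Cover $\Sc$ by open arcs $I_1\ni\theta_1$ and $I_3\ni\theta_3$ whose intersection consists of short arcs around $\theta_2$ and $\theta_4$, so that $e_{I_1\cap I_3}=0$. Choose $z_j\in\mathcal H(I_j)$ with $e_{I_j}(z_j)=1$. Since $e_\Sc$ is injective, $z_1$ and $z_3$ have the same image in $\mathcal H(\Sc)$. By the Mayer-Vietoris sequence, $z_1$ comes from $\mathcal H(I_1\cap I_3)$. Thus $e_{I_1}(z_1)=0$, a contradiction.
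\end{proof}

\subsection{Two points without a midpoint}

Fix $\eta\in(0,1)$. Choose a smooth $w:[-3,3]\to(0,1)$ with $w(-1)>1-\eta/2$ and $w(1)<\eta/2$. Choose a smooth non-increasing $\sigma:\R\to(0,1)$, locally constant outside $[-\frac12,\frac12]$, such that
\[\sigma(-1)>\max w,\qquad\sigma(1)<\min w,\qquad\sigma'<\min w'\ \text{ wherever }\min w\le\sigma\le\max w.\]
For $t\in[-2,2]$, the function $w(u)-\sigma(u-t)$ is negative at $-3$, positive at $3$, and has positive derivative at each zero. So it has a single zero, which is simple.

For small $T\in(0,\frac1{20})$ we can therefore define $f_t\in\mathcal F$, $t\in[-2,2]$, as follows. For $|\theta|\le3\sqrt T$ put
\[f_t(\theta):=T\,w(\theta/\sqrt T),\qquad f_t(\theta+2\pi):=T\,\sigma(\theta/\sqrt T-t).\]
Elsewhere take $f_t$ independent of $t$, with $\hat f_t>0$ on $[3\sqrt T,2\pi-3\sqrt T]$ and $\hat f_t(\pi)=\frac1{10}$. Let $g_0:=f_{-2}$, $g_1:=f_2-T/2$ and $r:=(1-\eta)T/2$. Then $\|g_1-g_0\|\le T/2$ and
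\begin{equation}\label{eq:signs}
\hat g_0(-\pi)<-2r,\qquad\hat g_0(-\sqrt T)>2r,\qquad\hat g_1(\sqrt T)<-2r,\qquad\hat g_0(\pi)>2r.
\end{equation}
Set $\Lambda_i:=\varpi(j^1g_i)\in\Leg$.

\begin{lem}\label{lem:upper}
There is $\psi\in\uG$ with $\psi(\Lambda_0)=\Lambda_1$ and $\dspec(\psi,\id)\le T/2$. The underlying contactomorphism tends uniformly to $\id$ as $T\to0$.
\end{lem}

\begin{proof}
The Hamiltonian of $(\Lambda(f_t))$ is non-negative and has compact support in the embedded box
\[B:=\varpi\{|\theta|<3\sqrt T,\ |p|<C\sqrt T,\ 0<z<T\},\]
where $C$ does not depend on $T$. Extend it to a non-negative Hamiltonian supported in a compact set $B'\subset B$. It generates an element $\varphi\succeq\id$ sending $\Lambda(f_{-2})$ to $\Lambda(f_2)$.

We bound $c_+(\varphi)$ by a contraction argument of the kind used in \cite{HS}. The Hamiltonian $T/2-z$ generates
\[\delta_s(\theta,p,z)=\big(\theta,\ e^{-s}p,\ T/2+e^{-s}(z-T/2)\big).\]
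Cut it off, at time $s\ge0$, inside $\delta_s(B)$. This gives an isotopy $(\kappa_s)$ of $\T^3$ that equals $\delta_s$ near $B'$ and whose Hamiltonian is bounded by $e^{-s}T/2$. Thus $c_+(\kappa_s^{\pm1})\le T/2$, while $\kappa_s\varphi\kappa_s^{-1}$ has a Hamiltonian of size $O(e^{-s})$. By subadditivity, $c_+(\varphi)\le T$. Take $\psi:=R_{-T/2}\varphi$.
\end{proof}

\begin{lem}\label{lem:lower}
No $\Lambda\in\Leg$ satisfies $\dspec(\Lambda,\Lambda_i)<r$ for both $i=0$ and $i=1$.
\end{lem}

\begin{proof}
Suppose that $\Lambda$ does, and take $X$ and $S$ from Lemma~\ref{lem:sturm}. For some $r'<r$ we have $R_{-r'}\Lambda_i\preceq\Lambda\preceq R_{r'}\Lambda_i$. Lift the four corresponding isotopies through $X$. By \eqref{eq:selector}, there are deck transformations $\gamma_i,\gamma'_i$ with
\[\gamma_ig_i-r<c_S<\gamma'_ig_i+r,\qquad i=0,1.\]
It follows that $\gamma_ig_0-\gamma'_jg_0<2r+T<\frac1{10}$ for all $i,j$. On the other hand, $\max(\gamma g_0-\gamma'g_0)\ge\frac1{10}$ whenever $\gamma\ne\gamma'$. Indeed, this maximum is at least $\frac12$ if the $\Z^2$-components differ, and otherwise the difference is $\pm\hat g_0$. So the four deck transformations are equal.

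There is thus a sign $\epsilon$ such that $|\epsilon\,\widehat{c_S}-\hat g_i|<2r$ for both $i$. By \eqref{eq:signs}, the signs of $\widehat{c_S}$ alternate at $-\pi,-\sqrt T,\sqrt T,\pi$. This contradicts Lemma~\ref{lem:sturm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
The covering maps and the action on $\Lambda_0$ give maps $\uG\to\G\to\Leg$ and $\uG\to\uLeg\to\Leg$. They are monotone and commute with the Reeb flow, so they are $1$-Lipschitz for $\dspec$. In each space let $x_0,x_1$ be the images of $\id,\psi$. Lemma~\ref{lem:upper} gives $d\le T/2$. By Lemma~\ref{lem:lower}, the open balls of radius $r\ge(1-\eta)d$ around $x_0$ and $x_1$ are disjoint, and in particular $d>0$.

A $\dspec$-continuous path from $x_0$ to $x_1$ has a point outside both balls, so its spectral length is at least $2r$. The length of a smooth isotopy is at least its spectral length, which gives the bound on the Hofer type distances.
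\end{proof}

We have not been able to settle the following points.

\begin{questions}\
\begin{enumerate}
\item What is the optimal $\varepsilon$ in Theorem~\ref{thm:main}? In view of \cite{DRS}, it should be governed by the shortest Reeb chords and closed Reeb orbits.
\item Is the ratio of the Hofer type distance to the spectral distance bounded on every orderable space? By Theorem~\ref{thm:gap}, a universal bound would be at least $2$.
\end{enumerate}
\end{questions}

\end{document}
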